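\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{The zeros of an elephant random walk\\ on the line and in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen Bertoin's two limit theorems for the zeros of the diffusive elephant random walk and extend them to dimension two. On the line, convergence in law of the number of zeros becomes an almost sure approximation with error $n^{1/4+\eps}$. In the plane, for a memory parameter $p<5/8$, the number of zeros divided by $\log n$ has a gamma limit of shape $\theta=(5-8p)/3$, and the tail of the first return time is equivalent to a constant times $(\log n)^{-\theta}$. For $p=5/8$, we find the exact tails of the last zero and of the total number of zeros.
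\end{abstract}

\section{Introduction}

The elephant random walk $S=(S(n))_{n\geq0}$, due to Sch\"utz and Trimper \cite{ST} on $\Z$ and studied on $\Z^d$ by Bercu and Laulin \cite{BL}, is a nearest neighbor walk that consults its whole past. To make a step, it draws one of its earlier steps uniformly at random. It copies that step with probability $p$, and otherwise takes one of the other $2d-1$ directions, all equally likely. Its behavior is governed by
$$\alpha\coloneqq\frac{2dp-1}{2d-1}\qquad\text{and}\qquad\theta\coloneqq1-2\alpha,$$
and is diffusive when $\theta>0$. We are interested in the number of zeros and in the first return time,
$$Z(n)\coloneqq\mathrm{Card}\{1\leq j\leq n:S(j)=0\},\qquad R\coloneqq\inf\{j\geq1:S(j)=0\}.$$

For $d=1$ and $p<3/4$, Bertoin \cite[Theorem 3.1]{Ber} proved that $n^{-1/2}Z(nt)$ converges, in the sense of finite dimensional distributions, to an integral $H(t)$ against Brownian local time. He also found the asymptotic probability that an excursion started at time $k$ lasts more than $n$ steps, uniformly for $k=O(n)$ \cite[Theorem 4.1]{Ber}. Since then, Fang \cite{Fang} has treated $p=3/4$, Iba and Tokumitsu \cite{IT} have obtained the tail estimate from other starting points, and Trinas \cite{Tri} has described the last zero for $p>3/4$. All these works are one-dimensional.

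Two planar problems were left open in \cite{Ber}: recurrence, and the finer asymptotics of return times. The first was solved by Qin \cite{Qin}, who showed that the planar walk is recurrent exactly when $p<5/8$, and that the walk is always transient for $d\geq3$. Curien and Laulin \cite{CL} gave a second proof of recurrence, and Qin \cite{Qin2} recently showed that for $p<5/8$ the range has the same first order asymptotics as for the simple random walk. To our knowledge, the second problem has remained open.

We first strengthen both theorems of \cite{Ber} on the line. Theorem \ref{Tline} provides a coupling for which
\begin{equation}\label{I1}
Z(n)=H(n)+O(n^{1/4+\eps})\qquad\text{a.s.}
\end{equation}
It also gives the tail estimate with a polynomial rate and without any restriction on $k$. A consequence of \eqref{I1} is a law of the iterated logarithm for $Z$, whose constant does not depend on $p$.

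We then solve the planar problem. For $d=2$ and $p<5/8$, so that $\theta=(5-8p)/3$, we prove that
\begin{equation}\label{I2}
\lim_{n\to\infty}\P\left(\frac{\pi Z(n)}{\log n}\leq x\right)=\frac1{\Gamma(\theta)}\int_0^xy^{\theta-1}\e^{-y}\,\dd y,\qquad x\geq0,
\end{equation}
and that for some $C_0\in(0,\infty)$,
\begin{equation}\label{I3}
\P(R>n)\sim C_0(\log n)^{-\theta}.
\end{equation}
Theorem \ref{TZ} is a process version of \eqref{I2}, and Theorem \ref{TR} is a version of \eqref{I3} that is uniform in the starting time. When $p=1/4$, $S$ is the simple random walk, and these formulas are those of Erd\H os and Taylor \cite{ET} and Dvoretzky and Erd\H os \cite{DE}. For other values of $p$, the paradox noticed in \cite{Ber} reappears: a renewal process with the tail \eqref{I3} would have about $(\log n)^\theta$ points before time $n$, rather than $\log n$. Remark \ref{Rrec} explains why there is no conflict. Finally, in the critical case $p=5/8$, Theorem \ref{Tcrit} states that
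\begin{equation}\label{I4}
\P(S\text{ has a zero after time }n)\sim\frac1{\log n},\qquad\P(Z(\infty)\geq j)\sim\frac1{\pi j}.
\end{equation}

On the line, we use the Brownian embedding of \cite{CGS,Ber}. Zeros are compared with local time as in the classical strong approximation for random walks \cite{Rev,CR}, where the exponent $1/4$ already appears. The additional ingredient is to restart the embedding at dyadic times and to glue the pieces by coalescence. This keeps the memory from amplifying early errors.

In the plane, $(n,S(n))$ is in general not a Markov chain, and we argue differently. Logarithmic Lyapunov functions were used in \cite{Qin}. We use the exact potential kernel of the simple random walk, a classical device for counting visits. The drift of the elephant at $x$ is $\alpha x/n$, and $x\cdot\nabla\log|x|^2=2$. Hence, up to a summable error, the memory adds a \emph{deterministic} term $2\alpha/n$ to the discrete Tanaka formula. This yields an approximately closed recursion for the generating function of $Z$, which we solve uniformly in its argument. Each of \eqref{I2}, \eqref{I3} and \eqref{I4} is derived from that solution.

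Section 2 contains the definitions and two basic bounds, and Section 3 deals with the line. The planar scaling limit is proved in Section 4, the tail estimates in Section 5, and the critical results in Section 6. Some questions remain. We have no closed formula for $C_0$ unless $p=1/4$, we do not claim that our error terms are optimal, and we do not treat the superdiffusive planar walk.

\textsl{The letter $c$ stands for positive finite constants whose value may change at each occurrence. These constants, and those implied by $O(\cdot)$, may depend on $p$ and on fixed exponents such as $\eps$ or $r$, but never on time variables or on the past of the walk. In almost sure statements they may be random.}

\section{Background and two basic bounds}

Let $d\in\{1,2\}$ and assume throughout that $\alpha\leq1/2$. We write $S(n)=X_1+\cdots+X_n$ and $\F_n=\sigma(X_1,\ldots,X_n)$. The step $X_1$ is uniform among the $2d$ unit vectors. If $N_n(e)$ is the number of steps equal to $e$ up to time $n\geq1$, then
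\begin{equation}\label{Edef}
\P(X_{n+1}=e\mid\F_n)=\frac{1-\alpha}{2d}+\alpha\frac{N_n(e)}n.
\end{equation}
This probability is positive as soon as some earlier step differs from $e$. For even $k\geq0$, we set $\P_k\coloneqq\P(\cdot\mid S(k)=0)$, and under $\P_k$,
$$R\coloneqq\inf\{n\geq1:S(k+n)=0\}.$$

We call \emph{elephant coordinate} any adapted process $Y$ with $Y(0)=0$, steps $\pm1$ and a symmetric first step, such that
\begin{equation}\label{Ecoord}
\P(Y(n+1)-Y(n)=\pm1\mid\F_n)=\frac12\pm\frac{\alpha Y(n)}{2n},\qquad n\geq1.
\end{equation}
It has the law of an elephant random walk on $\Z$ with memory parameter $(1+\alpha)/2$. For $d=1$, $S$ is an elephant coordinate. For $d=2$, let $\chi(e)=1$ if $e$ is horizontal and $\chi(e)=-1$ otherwise, and put $W(n)\coloneqq\sum_{j\leq n}\chi(X_j)$. Then \eqref{Edef} reads
\begin{equation}\label{Etrans}
\P(X_{n+1}=e\mid\F_n)=\frac14+\frac{\alpha}{4n}\big(2e\cdot S(n)+\chi(e)W(n)\big).
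\end{equation}
It follows that $W$, $U\coloneqq S^1+S^2$ and $V\coloneqq S^1-S^2$ are elephant coordinates, where $S=(S^1,S^2)$. Note that $U^2+V^2=2|S|^2$.

Set $v(n)\coloneqq n$ if $\alpha<1/2$, and $v(n)\coloneqq n(1+\log n)$ if $\alpha=1/2$.

\begin{lemma}\label{Lbasic}
For every elephant coordinate $Y$ and all $k\geq0$, $n\geq1$, $x\geq0$:
\begin{enumerate}
\item[(i)] $\P\big(|Y(k+n)|>c|Y(k)|\sqrt{1+n/k}+x\sqrt{v(n)}\mid\F_k\big)\leq2\e^{-x^2/c}$, where the term containing $Y(k)$ is omitted if $k=0$;
\item[(ii)] $\P(|Y(k+n)|\leq x\mid\F_k)\leq c(1+x)/\sqrt n$.
\end{enumerate}
\end{lemma}

The proof of (ii) combines the monotone coupling of \cite{Qin} with a change of measure. Related changes of measure appear in \cite{CL,Qin2}.

\begin{proof}
(i) Let $\xi_i\coloneqq Y(k+i)-\E(Y(k+i)\mid\F_{k+i-1})$, so that $|\xi_i|\leq2$. We have
$$Y(k+n)=\gamma_0Y(k)+\sum_{i=1}^n\gamma_i\xi_i,\qquad\gamma_i\coloneqq\prod_{j=k+i}^{k+n-1}\Big(1+\frac\alpha j\Big),$$
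and $0\leq\gamma_i\leq c((k+n)/(k+i))^{\alpha^+}$. For $i\geq1$ this is at most $c(n/i)^{\alpha^+}$. Thus $\sum_{i=1}^n\gamma_i^2\leq cv(n)$, and Azuma's inequality applies.

(ii) We may assume $n\geq2$. Put $l=\lfloor n/2\rfloor$ and $m=k+n-l\geq\max(k,l)$. Let $Y'$ start at time $m$ from the element of $\{0,1\}$ that has the parity of $m$, and follow \eqref{Ecoord} with $\alpha'=\min(\alpha,0)$ in place of $\alpha$. Given $\F_m$, we can couple the two processes so that $|Y'|\leq|Y|$. Indeed, distinct absolute values differ by at least $2$, and when they are equal, $|Y|$ is at least as likely as $|Y'|$ to increase.

For a nearest neighbor path $(y_j)_{m\leq j\leq m+l}$ with $|y_m|\leq1$, summation by parts gives
$$\sum_{j=m}^{m+l-1}\frac{y_j(y_{j+1}-y_j)}j=\sum_{j=m}^{m+l-1}\frac{y_{j+1}^2-y_j^2-1}{2j}\geq-\frac{1+l}{2m}\geq-1.$$
The density of the law of $Y'$ on $[m,m+l]$ with respect to that of the simple random walk is $\prod_j(1+\alpha'y_j(y_{j+1}-y_j)/j)$. Since $-1\leq\alpha'\leq0$, it is at most $\e$. The claim thus follows from the same bound for $l$ steps of the simple random walk.
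\end{proof}

\section{Strong approximation and return times on the line}

In this section $d=1$ and $p<3/4$, so that $\alpha=2p-1$ and $\theta=3-4p$. Starting times $k$ are taken to be at least $2$ when $p=0$. Set
$$a_n\coloneqq\frac{\Gamma(n)}{\Gamma(n+\alpha)}=n^{-\alpha}(1+O(1/n)),\qquad A_{k,n}\coloneqq\sum_{j=1}^na_{k+j}^2.$$
Let $B$ be a Brownian motion and $L$ its local time at $0$, normalized so that $|B|-L$ is a martingale. The limit process of \cite{Ber} is
$$H(t)\coloneqq\theta^{-1/2}\int_0^{t^\theta}s^{\alpha/\theta}\,\dd L(s).$$

\begin{theorem}\label{Tline}
\begin{enumerate}
\item[(i)] One can construct $S$ and $B$ on the same probability space so that almost surely, for every $\eps>0$,
$$S(n)=\theta^{-1/2}n^\alpha B(n^\theta)+O(n^{1/4+\eps}),\qquad Z(n)=H(n)+O(n^{1/4+\eps}).$$
\item[(ii)] Let $\kappa\coloneqq\min(\theta,1/2)$. For every $\eps>0$, as $n\to\infty$ and uniformly over all even $k$,
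$$\P_k(R>n)=\sqrt{\frac2\pi}\,\frac{a_{k+1}}{\sqrt{A_{k,n}}}\,\big(1+O(n^{\eps-\kappa})\big).$$
\end{enumerate}
\end{theorem}

Since $H$ is continuous and self-similar with index $1/2$, part (i) contains \cite[Theorem 3.1]{Ber}. Part (ii) contains \cite[Theorem 4.1]{Ber}. We also obtain the following extension of a theorem of Chung and Hunt \cite{CH} for the simple random walk.

\begin{corollary}\label{Clil}
For every $p<3/4$, $\limsup_{n\to\infty}Z(n)/\sqrt{2n\log\log n}=1$ a.s.
\end{corollary}

\subsection{The embedding}

We recall the construction of \cite[Section 2]{Ber}. Given the walk up to time $k$, let $\beta$ be a Brownian motion started from $a_kS(k)$ (from $0$ if $k=0$). Put $T_0=0$. Let $T_{j+1}$ be the first time after $T_j$ at which $\beta$ hits one of the points $a_{k+j+1}(S(k+j)\pm1)$, and define $S(k+j+1)\coloneqq\beta(T_{j+1})/a_{k+j+1}$. Because
$$a_mS(m)=a_{m+1}\big(S(m)+\alpha S(m)/m\big),$$
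this produces the transitions \eqref{Ecoord}. If $S(k+j)\neq0$, then $\beta$ has no zero in $[T_j,T_{j+1})$.

\begin{lemma}\label{Lclock}
For $r\geq2$, and with the convention $0/0=0$,
$$\Big\|\max_{j\leq n}|T_j-A_{k,j}|\Big\|_r\leq c\Big(\sum_{j=1}^na_{k+j}^4\Big)^{1/2}+\sum_{j=0}^{n-1}a_{k+j+1}^2\frac{\|S(k+j)\|_{2r}^2}{(k+j)^2}.$$
\end{lemma}

\begin{proof}
Given the past, $T_{j+1}-T_j$ is a Brownian exit time from an interval of length $2a_{k+j+1}$. Its $L^r$-norm is therefore at most $ca_{k+j+1}^2$, and its conditional mean is $a_{k+j+1}^2(1-\alpha^2S(k+j)^2/(k+j)^2)$. Apply the Burkholder--Davis--Gundy inequality to the compensated sum, and then Minkowski's inequality.
\end{proof}

\subsection{Proofs of Theorem \ref{Tline} and Corollary \ref{Clil}}

\begin{proof}[Proof of Theorem \ref{Tline}(i)]
Let $t_n\coloneqq n^\theta/\theta$ and $\varphi(s)\coloneqq(\theta s)^{\alpha/\theta}$. By scaling, it suffices to couple $S$ with a Brownian motion $b$, with local time $\ell$, so that $S(n)$ and $Z(n)$ are within $O(n^{1/4+\eps})$ of $n^\alpha b(t_n)$ and $\int_0^{t_n}\varphi\,\dd\ell$, respectively.

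\emph{Construction.} Sample $S(1),S(2)$ independently of $b$, and let $N$ run through $2,4,8,\ldots$. Let $\mathcal G_N$ be generated by $S(1),S(2)$, by $b$ on $[0,t_N]$, and by the auxiliary Brownian motions of the earlier stages. Suppose that $S$ has been built up to time $N$ in a $\mathcal G_N$-measurable way. Start a path at time $t_N$ from $a_NS(N)$, with the increments of a new independent Brownian motion, and let $\sigma_N$ be the time at which it first meets $b$. If $\sigma_N\leq t_{2N}$, replace its increments on $[\sigma_N,t_{2N}]$ by those of $b$.

The resulting process $b_N$ is $\mathcal G_{2N}$-measurable, and given $\mathcal G_N$ it is a Brownian motion. Write $\ell_N$ for its local time at $0$, with $\ell_N(t_N)=0$. We build $S$ on $[N,2N]$ by embedding it in $b_N(t_N+\cdot)$, and within this block we put $\tau_n\coloneqq t_N+T_{n-N}$.

\emph{Estimates within a block.} Fix $0<\eps<1/20$. Call a sequence of events \emph{likely} if their complements have probability $O(N^{-r})$ for every $r$. For $j\leq N$ we have $A_{N,j}=t_{N+j}-t_N+O(N^{\theta-1})$. By Lemmas \ref{Lclock} and \ref{Lbasic}(i) and Markov's inequality, it is thus likely that
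\begin{equation}\label{Eclock}
\max_{N\leq n\leq2N}|\tau_n-t_n|\leq N^{\theta-1/2+\eps}.
\end{equation}
The oscillation of a Brownian motion, or of its local time, over a given interval of length $\delta$ has Gaussian tails on the scale $\sqrt\delta$. So it is likely that $\ell_N(t_{3N})\leq N^{\theta/2+\eps}$ and, by a union bound, that
\begin{equation}\label{Eosc}
\begin{gathered}
b,\ b_N,\ \ell\text{ and }\ell_N\text{ oscillate by at most }N^{\theta/2-1/4+\eps}\\
\text{on every subinterval of }[t_N,t_{3N}]\text{ of length }N^{\theta-1/2+\eps}.
\end{gathered}
\end{equation}
We shall multiply these bounds by $N^\alpha$ and use $\alpha+\theta/2=1/2$.

For $N\leq n<2N$, let $\xi_n\coloneqq(\ell_N(\tau_{n+1})-\ell_N(\tau_n))/a_{n+1}$. If $S(n)\neq0$, then $\xi_n=0$. If $S(n)=0$, then given the past, $\xi_n$ is a standard exponential variable. The nonzero $\xi_n$ thus form an initial segment of an i.i.d.\ sequence of standard exponential variables. It is likely that their sum is at most $cN^\alpha\ell_N(t_{3N})\leq cN^{1/2+\eps}$. By Chernoff's bound, it is then likely that there are at most $2cN^{1/2+\eps}$ of them, and that each of their partial sums is within $N^{1/4+\eps}$ of its number of terms. In that case,
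$$Z(n)-Z(N)=\sum_{i=N}^{n-1}\xi_i+O(N^{1/4+\eps}),\qquad N\leq n\leq2N.$$
Under \eqref{Eclock}, $1/a_{i+1}=\varphi(s)(1+O(N^{\eps-1/2}))$ for $s\in[\tau_i,\tau_{i+1}]$, so the last sum equals $\int_{t_N}^{\tau_n}\varphi\,\dd\ell_N+O(N^{2\eps})$. Also $S(n)=n^\alpha b_N(\tau_n)+O(1)$. We replace $\tau_n$ by $t_n$ using \eqref{Eclock} and \eqref{Eosc}. The Borel--Cantelli lemma shows that a.s., uniformly for $N\leq n\leq2N$,
\begin{equation}\label{Eblock}
\begin{aligned}
S(n)&=n^\alpha b_N(t_n)+O(N^{1/4+\eps}),\\
Z(n)-Z(N)&=\int_{t_N}^{t_n}\varphi\,\dd\ell_N+O(N^{1/4+\eps}).
\end{aligned}
\end{equation}

\emph{Gluing the blocks.} Let $D_N\coloneqq a_NS(N)-b(t_N)$ and $E_N\coloneqq\{\sigma_N\leq t_{2N}\}\in\mathcal G_{2N}$. If $\Phi$ is the standard normal distribution function, then
\begin{equation}\label{Emeet}
\P(\sigma_N>t_N+\delta\mid\mathcal G_N)=2\Phi\big(|D_N|/\sqrt{2\delta}\big)-1.
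\end{equation}
Since $\E(D_N^2)\leq cN^\theta$, Fatou's lemma gives $\liminf N^{-\theta}D_N^2<\infty$ a.s. Hence $\sum_N\P(E_N\mid\mathcal G_N)=\infty$ a.s., and by the conditional Borel--Cantelli lemma, infinitely many $E_N$ occur.

On $E_{N/2}$, the variable $D_N$ is the increment of $b_{N/2}$ between $t_N$ and the last embedding time of the previous block. By \eqref{Eclock} and \eqref{Eosc}, it is likely that this increment is at most $cN^{\theta/2-1/4+\eps}$ in absolute value. Then \eqref{Emeet} yields
$$\P\big(E_{N/2}\cap\{\sigma_N>t_N+N^{\theta-1/2+4\eps}\}\big)\leq cN^{-\eps},$$
which is summable over dyadic $N$. So a.s., for large $N$, $E_{N/2}$ implies $\sigma_N\leq t_N+N^{\theta-1/2+4\eps}$, which in turn implies $E_N$. By induction, this bound on $\sigma_N$ holds for all large $N$.

On $[\sigma_N,t_{2N}]$ we have $b_N=b$ and $\dd\ell_N=\dd\ell$. On $[t_N,\sigma_N]$ we apply \eqref{Eosc} with $4\eps$. Therefore \eqref{Eblock} remains true with $b,\ell,4\eps$ in place of $b_N,\ell_N,\eps$. Summing over the blocks completes the proof, since the construction does not depend on $\eps$.
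\end{proof}

\begin{proof}[Proof of Theorem \ref{Tline}(ii)]
We follow \cite[Section 4.2]{Ber}, but measure the fluctuations of $T_n$ relative to $A\coloneqq A_{k,n}$. Work under $\P_k$ and take $\eps<\kappa$. Comparing $a_{k+j}$ with $a_{k+i}$ for $n/2\leq i\leq n$, we get, uniformly in $k$,
$$\omega_j\coloneqq a_{k+j}^2/A\leq cn^{-1}(n/j)^{2\alpha^+},\qquad1\leq j\leq n.$$
Lemma \ref{Lbasic}(i) gives $\|S(k+j)\|_{2r}^2\leq cj$. So by Lemma \ref{Lclock},
$$\|T_n/A-1\|_r\leq c\Big(\sum_{j=1}^n\omega_j^2\Big)^{1/2}+c\sum_{j=1}^{n-1}\frac{\omega_{j+1}}j\leq cn^{-\kappa}\log n.$$
With $\delta=n^{\eps-\kappa}$ and $r$ large, we obtain $\P_k(|T_n/A-1|>\delta)=O(n^{-3})$.

Let $T^*$ be the first zero of $\beta$ after $T_1$. Then $\{R>n\}=\{T^*>T_n\}$, so up to $O(n^{-3})$, $\P_k(R>n)$ lies between the two numbers $\P_k(T^*>(1\pm\delta)A)$. The variable $T^*/a_{k+1}^2$ is distributed as the sum of the Brownian exit time from $(-1,1)$, which has an exponential moment, and an independent first passage time at level $1$. Hence
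$$\P_k(T^*>a_{k+1}^2t)=\sqrt{2/(\pi t)}\,(1+O(1/t)).$$
We take $t=(1\pm\delta)/\omega_1$ and conclude by noting that $n^\kappa/c\leq1/\omega_1\leq cn^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Clil}]
It suffices to prove the same law for the nondecreasing process $H$. Put $\gamma=\alpha/\theta\geq-1/3$, $T=t^\theta$ and $f_T(s)=L(Ts)/\sqrt{2T\log\log T}$. Then
$$\frac{H(t)}{\sqrt{2t\log\log T}}=\frac{I(f_T)}{\sqrt\theta},\qquad I(f)\coloneqq f(1)-\gamma\int_0^1s^{\gamma-1}f(s)\,\dd s.$$
By L\'evy's theorem, $L$ is the running maximum of a Brownian motion. Strassen's law \cite{Str} then shows that a.s., $(f_T)$ is relatively compact in $C[0,1]$ as $T\to\infty$. Its limit points are the nondecreasing absolutely continuous $f$ with $f(0)=0$ and $\int_0^1f'^2\leq1$. The laws of the iterated logarithm at $0$ and $\infty$ give $f_T(s)=O(s^{2/5})$ uniformly in large $T$, so $I$ passes to these limits by dominated convergence. By the Cauchy--Schwarz inequality, the maximum of $I(f)=\int_0^1s^\gamma f'(s)\,\dd s$ over the limit points is $(2\gamma+1)^{-1/2}=\sqrt\theta$.
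\end{proof}

\section{Scaling limit for the number of zeros in the plane}

From now on $d=2$ and $p\leq5/8$, so that $-1/3\leq\alpha\leq1/2$. When $\theta>0$, consider a Poisson point process on $(0,\infty)^2$ with intensity $\theta s^{-2}\e^{-x/s}\,\dd s\,\dd x$, and let $G(t)$ be the sum of $x$ over its atoms $(s,x)$ with $s\leq t$. The process $G$ has independent increments, and
\begin{equation}\label{EG}
\E\big(\e^{-\lambda(G(t)-G(s))}\big)=\Big(\frac{1+\lambda s}{1+\lambda t}\Big)^\theta,\qquad0\leq s\leq t.
\end{equation}
In particular $G(1)$ has the gamma law in \eqref{I2}.

\begin{theorem}\label{TZ}
Let $p<5/8$. As $n\to\infty$,
$$\Big(\frac{\pi Z(\lfloor n^t\rfloor)}{\log n}\Big)_{t>0}\Longrightarrow(G(t))_{t>0}$$
in the sense of finite dimensional distributions, and all moments converge. Moreover $\pi\E(Z(n))=\theta\log n+O(1)$, and for $0<s<t$, the probability that $S$ has no zero in $(n^s,n^t]$ tends to $(s/t)^\theta$.
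\end{theorem}

For the simple random walk on this time scale, see \cite{NS}. The two subsections that follow also cover $p=5/8$.

\subsection{A Tanaka formula}

Let $h$ be $\pi$ times the potential kernel of the planar simple random walk. We use the following facts from \cite[Section 4.4]{LL}: $h(0)=0$, $h>0$ elsewhere,
\begin{equation}\label{Eh}
h(x)=\log|x|^2+\mathrm{const}+O(|x|^{-2})\qquad\text{as }|x|\to\infty,
\end{equation}
and, summing over the four unit vectors,
$$g(x)\coloneqq\frac14\sum_eh(x+e)=h(x)+\pi\mathbf 1_{\{x=0\}}.$$
Thus $\inf g>0$ and $g(x)=\log(1+|x|^2)+O(1)$. For $m\geq1$, define $\rho_m$ by
\begin{equation}\label{Etanaka}
\E\big(h(S(m+1))\mid\F_m\big)=g(S(m))+\frac{2\alpha}m+\rho_m.
\end{equation}
We say that the walk is \emph{balanced} at time $k$ if $|W(k)|\leq k^{4/5}$. It is always balanced at time $1$.

\begin{lemma}\label{Lerror}
Let $M\geq k\geq1$. If the walk is balanced at time $k$, or if $M\geq k^2$, then
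$$\sum_{m\geq M}\E(|\rho_m|\mid\F_k)\leq cM^{-1/10}.$$
\end{lemma}

\begin{proof}
From \eqref{Eh} and Taylor's formula, we have for all $x\in\Z^2$
$$\sum_e(e\cdot x)h(x+e)=4+O\Big(\frac1{1+|x|}\Big),\qquad\sum_e\chi(e)h(x+e)=O\Big(\frac1{1+|x|^2}\Big).$$
We combine this with \eqref{Etrans} and $(1+|x|)^{-1}\leq m^{-1/2}+m^{1/2}(1+|x|^2)^{-1}$ to get
$$|\rho_m|\leq cm^{-3/2}+c\,\frac{\sqrt m+|W(m)|}{m(1+|S(m)|^2)}.$$
Under either hypothesis, $|W(k)|\sqrt{m/k}\leq m^{4/5}$ for all $m\geq M$. By Lemma \ref{Lbasic}(i), there is a constant $c_0$ such that $\Omega_m\coloneqq\{|W(m)|>c_0m^{4/5}\}$ satisfies $\P(\Omega_m\mid\F_k)\leq cm^{-2}$ for $m\geq M$. Hence
$$\E(|\rho_m|\mid\F_k)\leq cm^{-3/2}+cm^{-1/5}\,\E\big((1+|S(m)|^2)^{-1}\mid\F_k\big).$$
The hypotheses are preserved when $M$ increases. Splitting into dyadic blocks, it therefore suffices to show that
\begin{equation}\label{Eocc}
\sum_{m=M}^{2M-1}\E\big((1+|S(m)|^2)^{-1}\mid\F_k\big)\leq cM^{1/10},
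\end{equation}
and we may assume that $M$ is large.

Let $\delta=1/20$, $\Lambda\geq1$, $\psi(x)=\Lambda^2+|x|^2$ and $f=\psi^\delta$. Then $\Delta f\geq4\delta^2\psi^{\delta-1}$ and $|x\cdot\nabla f|\leq f$. The derivatives of $f$ of order $j\in\{2,3\}$ are bounded by $c\psi^{\delta-j/2}$, with $c$ independent of $\Lambda$. Taylor's formula and \eqref{Etrans} give
$$\E\big(f(S(m+1))-f(S(m))\mid\F_m\big)\geq\psi(S(m))^{\delta-1}\Big(\delta^2-\frac{c|W(m)|}m-\frac c\Lambda\Big)-\frac{f(S(m))}m.$$
Fix $\Lambda$ so that $c/\Lambda\leq\delta^2/4$. For large $m$, the bracket is at least $\delta^2/2$ outside $\Omega_m$, and it is bounded on $\Omega_m$. Since $|S(m)|\leq m$, we also have $f(S(m))\leq cm^{1/10}$. Summing over $m$, we obtain
$$\sum_{m=M}^{2M-1}\E\big(\psi(S(m))^{\delta-1}\mid\F_k\big)\leq cM^{1/10},$$
which implies \eqref{Eocc}.
\end{proof}

We record a first consequence of \eqref{Etanaka}. For $n\geq k\geq1$,
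\begin{equation}\label{Emean}
\pi\E(Z(n)-Z(k)\mid\F_k)=\E(g(S(n))\mid\F_k)-g(S(k))-\sum_{m=k}^{n-1}\Big(\frac{2\alpha}m+\E(\rho_m\mid\F_k)\Big).
\end{equation}

\subsection{Estimates for the generating function}

Fix $k\geq1$ and a history of the walk up to time $k$ such that
\begin{equation}\label{Ehyp}
|S(k)|^2\leq k(1+\log k).
\end{equation}
Take $K\geq0$ and $z\coloneqq K/(K+\pi)\in[0,1)$. For $m\geq k$, let $w_m\coloneqq z^{Z(m)-Z(k)}$, with $0^0=1$, and
$$q(m)\coloneqq\E(w_m\mid\F_k),\qquad Q(m)\coloneqq\E\big(w_m(K+g(S(m)))\mid\F_k\big).$$
We also write
$$u(m)\coloneqq K+\log m,\qquad\eta(m)\coloneqq\frac{\log\log m}{\log m}.$$

\begin{proposition}\label{Pkey}
The following hold for some integer $n_0$. Neither $n_0$ nor the implied constants depend on $k$, on $K$ or on the history.
\begin{enumerate}
\item[(i)] If $n\geq n_0$, and if $S(k)=0$ or $n\geq k$, then
$$u(n)q(k+n)=Q(k+n)\big(1+O(\eta(n))\big)+O\big((\log n)^{-3}\big).$$
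\item[(ii)] Let $M\geq2\max(k,n_0)$. If the walk is balanced at time $k$, or if $M\geq k^2$, then for all $m\geq M$,
$$Q(m)=\Big(\frac{u(m)}{u(M)}\Big)^{2\alpha}\Big(Q(M)\big(1+O(\eta(M))\big)+O\big((\log M)^{-3}\big)\Big).$$
\item[(iii)] If $k\geq n_0$ and the walk is balanced at time $k$, then for all $m\geq k$,
$$Q(m)=\big(K+g(S(k))\big)\Big(\frac{u(m)}{u(k)}\Big)^{2\alpha}\big(1+O(\eta(k))\big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Set $\Xi\coloneqq\log((1+|S(k+n)|^2)/n)$ and $y\coloneqq8\log\log n$. Then
$$K+g(S(k+n))=u(n)+\Xi+O(1).$$
Lemma \ref{Lbasic}(ii) for $U$ gives $\P(\Xi<-y\mid\F_k)\leq c(\log n)^{-4}$. As $\Xi\geq-\log n$, we get
\begin{equation}\label{Elow}
\E((-\Xi-y)^+\mid\F_k)\leq c(\log n)^{-3}.
\end{equation}
If $S(k)=0$ or $n\geq k$, then \eqref{Ehyp} and Lemma \ref{Lbasic}(i) for $U$ and $V$ give $\E(\e^\Xi\mid\F_k)\leq c\log n$. Since $(\Xi-y)^+\leq\e^{\Xi-y}$, it follows that $\E((\Xi-y)^+\mid\F_k)\leq c(\log n)^{-7}$. Using $0\leq w_{k+n}\leq1$, we arrive at
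$$|Q(k+n)-u(n)q(k+n)|\leq cq(k+n)\log\log n+c(\log n)^{-3}.$$
This proves (i), because $\log\log n\leq\eta(n)u(n)$. Note that \eqref{Elow} alone yields, for every $n\geq n_0$,
\begin{equation}\label{Eone}
u(n)q(k+n)\leq2Q(k+n)+1.
\end{equation}

(ii) Since $z(K+\pi)=K$, we have
$$w_{m+1}\big(K+g(S(m+1))\big)=w_m\big(K+h(S(m+1))\big),$$
whether $S(m+1)$ vanishes or not. With $r_m\coloneqq\E(|\rho_m|\mid\F_k)$, \eqref{Etanaka} then gives
\begin{equation}\label{Erec}
Q(m+1)=Q(m)+\frac{2\alpha}mq(m)+O(r_m).
\end{equation}
For $m\geq M$, part (i) applies with $n=m-k\geq m/2$. Therefore
$$Q(m+1)=Q(m)\Big(1+\frac{2\alpha}{mu(m)}+O\Big(\frac{\eta(m)}{m\log m}\Big)\Big)+O\Big(r_m+\frac1{m(\log m)^4}\Big).$$
Put $x_m\coloneqq Q(m)(u(m)/u(M))^{-2\alpha}$. We have
$$\Big(\frac{u(m+1)}{u(m)}\Big)^{2\alpha}=1+\frac{2\alpha}{mu(m)}+O(m^{-2}),\qquad\Big(\frac{u(m)}{u(M)}\Big)^{-2\alpha}\leq\frac{\log m}{\log M},$$
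and hence
$$|x_{m+1}-x_m|\leq c\,\frac{\eta(m)}{m\log m}\,x_m+c\,\frac{\log m}{\log M}\Big(r_m+\frac1{m(\log m)^4}\Big).$$
The coefficients of $x_m$ on the right sum over $m\geq M$ to $O(\eta(M))$. The remaining terms sum to $O((\log M)^{-3})$, by Lemma \ref{Lerror} on dyadic blocks. Gronwall's lemma gives $\sup_mx_m\leq c(x_M+(\log M)^{-3})$. Summing the increments then proves (ii).

(iii) Recall that $Q(k)=K+g(S(k))$ is bounded away from $0$. For $k\leq m\leq2k$, \eqref{Erec}, Lemma \ref{Lerror} and $q\leq1$ show that $Q(m)\leq Q(k)+c\leq cQ(k)$. By \eqref{Eone}, $q(k+n)\leq cQ(k)/\log n$ for $n_0\leq n\leq k$. Going back to \eqref{Erec}, we get for $k\leq m\leq2k$
$$|Q(m)-Q(k)|\leq\frac ck\Big(n_0+\sum_{n=n_0}^k\frac{Q(k)}{\log n}\Big)+ck^{-1/10}\leq\frac{cQ(k)}{\log k}.$$
In this range $u(m)/u(k)=1+O(1/\log k)$, so (iii) holds for $m\leq2k$. For larger $m$, apply (ii) with $M=2k$.
\end{proof}

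\subsection{Proof of Theorem \ref{TZ}}

Fix $\lambda>0$ and $0<s<t$. Take $k=\lfloor n^s\rfloor$, $m=\lfloor n^t\rfloor$ and $z=\exp(-\pi\lambda/\log n)$, so that $K\sim\lambda^{-1}\log n$. By Lemma \ref{Lbasic}, with probability tending to $1$, \eqref{Ehyp} holds and the walk is balanced at time $k$. By the same lemma, $g(S(k))/\log k\to1$ in probability. Parts (i) and (iii) of Proposition \ref{Pkey} then show that
$$q(m)-\big(u(k)/u(m)\big)^\theta\longrightarrow0\qquad\text{in probability.}$$
That is, $\E(z^{Z(m)-Z(k)}\mid\F_k)$ converges in probability to the right-hand side of \eqref{EG}. The same holds for $s=0$ with $k=\lfloor\sqrt{\log n}\rfloor$, and then $Z(k)\leq k=o(\log n)$. These conditional expectations are bounded and their limits are deterministic. By successive conditioning, the joint Laplace transform of any finite family of consecutive increments converges to that of $G$. Taking instead $K=0$ and $s>0$ proves the assertion on intervals without zeros.

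Next, Lemma \ref{Lbasic} gives $\E(|S(n)|^2)\leq cn$ and $\P(1+|S(n)|^2<n\e^{-y})\leq c\e^{-y/2}$ for $y\geq0$; note that the latter event is empty unless $n\e^{-y}>1$. Hence $\E(g(S(n)))=\log n+O(1)$. The estimate for $\E(Z(n))$ follows from \eqref{Emean} with $k=1$ and Lemma \ref{Lerror}.

It remains to bound the moments. Let $Z'(n)$ count the zeros up to time $n$ at which the walk is balanced. If it is balanced at time $k\leq n$, then $\E(Z(n)-Z(k)\mid\F_k)\leq c\log n$ by \eqref{Emean} and Lemma \ref{Lerror}. Expanding $Z'(n)^r$ over ordered $r$-tuples of times and conditioning successively, we get $\E(Z'(n)^r)\leq r!(c\log n)^r$. Finally,
$$Z(n)-Z'(n)\leq\sum_{k\geq1}\mathbf 1_{\{|W(k)|>k^{4/5}\}},$$
and this sum has all its moments finite, by Lemma \ref{Lbasic}(i) and Minkowski's inequality. So $Z(n)/\log n$ is bounded in every $L^r$, and the moments converge. \qed

\section{Uniform tail estimates for return times in the plane}

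We now use Proposition \ref{Pkey} to estimate the length of an excursion started at an arbitrary time.

\begin{theorem}\label{TR}
Let $p\leq5/8$. There are constants $C_k\in(0,\infty)$ such that, as $n\to\infty$ and uniformly over all even $k\geq0$,
$$\P_k(R>n)=C_k\,\frac{(\log(k+n))^{1-\theta}}{\log n}\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big).$$
Furthermore, $C_k=\pi(\log k)^{\theta-1}(1+O(\log\log k/\log k))$ as $k\to\infty$.
\end{theorem}

The case $k=0$ is \eqref{I3}. Conditioning on $S(k)=0$ does not determine $W(k)$, so we first deal with unbalanced histories. For even $k\geq2$, write $\bar q$ and $\bar Q$ for the expectations of $q$ and $Q$ under $\P_k$.

\begin{lemma}\label{Lavg}
Uniformly over all large even $k$, all $K\geq0$ and all $m\geq k$,
$$\bar Q(m)=(K+\pi)\Big(\frac{u(m)}{u(k)}\Big)^{2\alpha}\big(1+O(\eta(k))\big).$$
\end{lemma}

\begin{proof}
Let $j=\lfloor\sqrt k\log k\rfloor$. By Lemma \ref{Lbasic}(i), with probability at least $1/2$, each of $|U|$, $|V|$ and $|W|$ is at most $j$ at time $k-j$. On this event, since $k$ is even, some path of $j$ steps leads from $S(k-j)$ to $0$. By \eqref{Etrans}, each of its steps has conditional probability at least $1/8$. Thus $\P(S(k)=0)\geq8^{-j}/2$, and for large $k$,
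\begin{equation}\label{Eunbal}
\P_k(|W(k)|>k^{4/5})\leq4\cdot8^j\exp\Big(-\frac{k^{3/5}}{c\log k}\Big)\leq\e^{-\sqrt k}.
\end{equation}

For balanced histories we use Proposition \ref{Pkey}(iii), with $g(0)=\pi$. For any history with $S(k)=0$, we have $Q(m)\leq K+c\log m\leq cu(k)$ when $k\leq m\leq k^2$. Proposition \ref{Pkey}(ii) with $M=k^2$ extends this to
$$Q(m)\leq cu(k)\big(u(m)/u(k)\big)^{2\alpha}\qquad\text{for all }m\geq k.$$
As $u(k)\leq(K+\pi)\log k$, \eqref{Eunbal} shows that the contribution of unbalanced histories is absorbed by the error term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TR}]
Take $K=0$, so that
$$\bar q(k+n)=\P_k(R>n),\qquad\bar Q(k+n)=\E_k\big(g(S(k+n))\mathbf 1_{\{R>n\}}\big).$$
For $k=0$ we use these formulas as definitions, and we apply Proposition \ref{Pkey} from time $1$, which is not a zero.

Let $M\geq\max(k^2,2n_0)$. Averaging Proposition \ref{Pkey}(ii), we get for $m\geq M$
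$$\frac{\bar Q(m)}{(\log m)^{2\alpha}}=\frac{\bar Q(M)}{(\log M)^{2\alpha}}\big(1+O(\eta(M))\big)+O\big((\log M)^{-3-2\alpha}\big).$$
The left-hand side is therefore bounded in $m$, and then it is a Cauchy sequence. Its limit $C_k$ satisfies
\begin{equation}\label{ECk}
C_k(\log M)^{2\alpha}=\bar Q(M)\big(1+O(\eta(M))\big)+O\big((\log M)^{-3}\big).
\end{equation}
Lemma \ref{Lavg} gives the stated behavior of $C_k$ for large $k$, since $2\alpha=1-\theta$.

Let us check that $C_k>0$ for every $k$. Fix a history with $S(k)=0$. With positive probability, the walk then visits $(1,0)$ and $(1,1)$, and turns around the square $\{1,2\}^2$ until any prescribed time $k'$. Along this path the origin is avoided, and $S$ and $W$ stay bounded. If $k'$ is large enough, Proposition \ref{Pkey}(iii) applies at time $k'$ and shows that this path makes a positive contribution to $C_k$.

It follows that $C_k\geq(\log(k+2))^{-2\alpha}/c$ for all $k$. Since $2\alpha\geq-2/3$ and $1\leq\log(k+n)/\log(k+2)\leq c\log n$ for $n\geq2$, we obtain
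\begin{equation}\label{Elb}
C_k(\log(k+n))^{2\alpha}\geq(\log n)^{-2/3}/c.
\end{equation}
We claim that, uniformly in $k$,
$$\bar Q(k+n)=C_k(\log(k+n))^{2\alpha}\big(1+O(\eta(n))\big).$$
If $n\geq k^2$, this follows from \eqref{ECk} with $M=k+n$ and from \eqref{Elb}. If $n<k^2$, then $k$ is large and $\eta(k)\leq c\eta(n)$, so it follows from Lemma \ref{Lavg}. We conclude by averaging Proposition \ref{Pkey}(i), whose additive error is again negligible by \eqref{Elb}.
\end{proof}

\begin{remark}\label{Rrec}
Theorem \ref{TR} gives $\P_k(R>k^y)\sim\pi y^{-\theta}/\log k$ for every $y\geq1$, as $k\to\infty$. An excursion started at a late time $k$ thus lasts more than $k$ steps with probability about $\pi/\log k$, whatever the memory. The exponent $\theta$ only governs how much longer it lasts. This matches the structure of $G$: a jump at time $t$ is exponential with mean $t$, and the next jump occurs after time $yt$ with probability $y^{-\theta}$.
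\end{remark}

\section{The critical planar walk}

In this section $p=5/8$, so that $2\alpha=1$. The walk is then transient \cite{Qin}. Its last zero $\zeta\coloneqq\sup\{n\geq0:S(n)=0\}$ and its total number of zeros $Z(\infty)$ are finite a.s.

\begin{theorem}\label{Tcrit}
As $n\to\infty$ and $j\to\infty$, respectively,
$$\P(\zeta>n)\sim\frac1{\log n}\qquad\text{and}\qquad\P(Z(\infty)\geq j)\sim\frac1{\pi j}.$$
\end{theorem}

We need two known facts. First, $S(n)/\sqrt{n\log n}$ converges in law to a nondegenerate centered Gaussian vector \cite{BL}. Second, the Berry--Esseen bound of \cite{Qin} for the critical walk on $\Z$, applied to $U$, reads
\begin{equation}\label{EBE}
\sup_x\big|\P\big(U(n)\leq x\sqrt{n\log n}\big)-\Phi(x)\big|\leq c/\sqrt{\log n}.
\end{equation}

\begin{lemma}\label{Lcrit}
The sequence $\pi\E(Z(n))-\log\log n$ has a finite limit.
\end{lemma}

\begin{proof}
The variables $\Xi_n\coloneqq\log((1+|S(n)|^2)/(n\log n))$ converge in law, and $\E(\e^{\Xi_n})\leq c$. The event $\{\Xi_n<-y\}$ is empty unless $\e^{-y}n\log n>1$, and it implies $|U(n)|\leq\e^{-y/2}\sqrt{2n\log n}$. By \eqref{EBE} and Lemma \ref{Lbasic}(ii), we thus have for $y\geq0$
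$$\P(\Xi_n<-y)\leq c\min\big(\e^{-y/2}+(\log n)^{-1/2},\ \e^{-y/2}(\log n)^{1/2}\big)\leq c\e^{-y/4}.$$
So $(\Xi_n)$ is uniformly integrable and $\E(\Xi_n)$ converges. The function $g(x)-\log(1+|x|^2)$ is bounded and has a limit at infinity, so $\E(g(S(n)))-\log n-\log\log n$ converges too. Now use \eqref{Emean} with $k=1$ and Lemma \ref{Lerror}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcrit}]
Consider the measure $\mu\coloneqq\pi\sum_{k\geq2}\P(S(k)=0)\delta_{\log k}$, and put $\Psi(t)\coloneqq\mu([0,t])$. Lemma \ref{Lcrit} says that $\Psi(t)=\log t+c_1+o(1)$ for some real $c_1$. By Theorem \ref{TR}, $\P_k(R=\infty)=C_k\sim\pi/\log k$. Decomposing according to the last zero, we get with $t=\log n$
$$\P(\zeta>n)=\sum_{k>n,\ k\text{ even}}\P(S(k)=0)C_k\sim\int_{(t,\infty)}\frac{\mu(\dd s)}s=\int_t^\infty\frac{\Psi(s)-\Psi(t)}{s^2}\,\dd s\sim\frac1t.$$

For the second claim, recall that $z=K/(K+\pi)$. Computing the mean of $\sum_{0\leq i<Z(\infty)}z^i$ in two ways gives
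$$\sum_{j\geq1}\P(Z(\infty)\geq j)z^{j-1}=\sum_{k\geq2,\ k\text{ even}}\P(S(k)=0)\,\E_k\big(z^{Z(\infty)-Z(k)}\big).$$
Letting $n\to\infty$ in Proposition \ref{Pkey}(i) and using Lemma \ref{Lavg}, we find for large $k$, uniformly in $K$,
$$\E_k\big(z^{Z(\infty)-Z(k)}\big)=\frac{K+\pi}{K+\log k}\big(1+O(\eta(k))\big)=\frac K{K+\log k}+O(\eta(k)).$$
For each fixed $k$, both the left-hand side and $K/(K+\log k)$ tend to $1$ as $K\to\infty$. Moreover $\sum_{k\geq4}\P(S(k)=0)\eta(k)<\infty$, because $\Psi$ grows logarithmically. By dominated convergence, as $K\to\infty$,
\begin{align*}
\pi\sum_{j\geq1}\P(Z(\infty)\geq j)z^{j-1}&=\int\frac K{K+s}\,\mu(\dd s)+o(1)\\
&=\int_0^\infty\frac{\Psi(Ky)}{(1+y)^2}\,\dd y+o(1)=\log K+c_1+o(1).
\end{align*}

Let $J(x)\coloneqq\pi\sum_{1\leq j\leq x}\P(Z(\infty)\geq j)$, and let $\hat J$ be its Laplace--Stieltjes transform. Taking $z=\e^{-1/x}$, so that $K\sim\pi x$, we have shown that $\hat J(1/(\lambda x))-\hat J(1/x)\to\log\lambda$ as $x\to\infty$, for every $\lambda>0$. For a nondecreasing function $J$, this is equivalent to $J(\lambda x)-J(x)\to\log\lambda$ for every $\lambda>0$, by de Haan's Tauberian theorem \cite[Theorem 3.9.1]{BGT}. Since $\P(Z(\infty)\geq j)$ is nonincreasing, all the limit points of $\pi j\P(Z(\infty)\geq j)$ lie between $\log\lambda/(\lambda-1)$ and $\log\lambda/(1-1/\lambda)$, for every $\lambda>1$. Letting $\lambda\downarrow1$ ends the proof.
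\end{proof}

\end{document}
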